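\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{cf}{Theorem (Connes--Fack)}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{The optimal Morse inequalities for measured foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best constants in the Connes--Fack Morse inequalities for every measured foliation whose leaves have dimension at least $7$. They are invariants of the measurable homotopy type of the foliation. If the leaves are simply connected, the constant in degree one is given by the cost. If they are contractible, all the constants depend only on the measured space of leaves.

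For amenable foliations with simply connected leaves we find all the constraints on the Morse numbers, and obtain the analogue of Smale's formula. Without amenability there is a further constraint, which comes from a spectral gap and cannot be read on the leaves.
\end{abstract}

\section*{Introduction}

This article is about the converse of the Morse inequalities. On a closed manifold, the numbers of critical points of a Morse function are bounded below by the homology. Smale \cite{Sm} proved that on a simply connected manifold of dimension at least $6$ there is no other constraint. Some Morse function has exactly $b_k+q_k+q_{k-1}$ critical points of index $k$, where $b_k$ is the rank of $H_k$ and $q_k$ is the least number of generators of its torsion subgroup.

Now let $F$ be a foliation of dimension $p$ on a closed manifold $M$, with a holonomy invariant transverse measure $\nu$. In general no smooth function is Morse on every leaf. One calls $f\in C^\infty(M)$ \emph{nice} if its leafwise critical points are of Morse or birth-death type, and $f$ is Morse on almost every leaf. Nice functions exist by results of Igusa and Eliashberg--Mishachev \cite{Ig,EM}, see \cite[\S4.1]{Mo}. Let $c_i(f)$ be the $\nu$-measure of the set of Morse critical points of index $i$, and put
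$$\mu_k(f)=\sum_{i=0}^k(-1)^{k-i}c_i(f).$$
Let $\beta_i$ be the Betti numbers of Connes \cite{Co}, and $\chi=\sum(-1)^i\beta_i$.

\begin{cf}
For every nice function, $\mu_k(f)\geq\sum_{i=0}^k(-1)^{k-i}\beta_i$, with equality for $k=p$.
\end{cf}

This was proved in \cite{CF} by Witten's deformation. Mohsen \cite{Mo} gave a proof by deformation groupoids, valid for an arbitrary $\nu$. The optimal inequality is $\mu_k(f)\geq m_k(F)$, where
$$m_k(F)=\inf\{\mu_k(f): f \text{ nice}\},$$
and our purpose is to identify these numbers.

A \emph{$k$-model} of $F$ assigns measurably to each leaf $L$ a CW complex of dimension at most $k$ with a $k$-connected map to $L$. Its set of cells must have finite transverse measure. We require no local finiteness, no bound on the size of the cells and no transverse continuity. Let $h_k(F)$ be the infimum of $\sum_{i\le k}(-1)^{k-i}\nu(i\text{-cells})$ over all $k$-models.

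\begin{mainthm}\label{A}
Let $(M,F,\nu)$ be any measured foliation with $p\geq7$. Then
$$m_k(F)=h_k(F)\quad(0\le k\le p-4),$$
$$m_k(F)=h_{p-1-k}(F)+(-1)^k\chi\quad(3\le k\le p-1).$$
\end{mainthm}

A \emph{measurable homotopy equivalence} is a Borel map which, up to null sets, induces a bijection of the spaces of leaves preserving the transverse measures, and is a homotopy equivalence on each leaf.

\begin{maincor}\label{B}
Consider measured foliations of a given dimension $p\geq 7$.
\begin{enumerate}
\item All the $m_k(F)$ are invariant under measurable homotopy equivalence.
\item If almost all leaves are contractible, they depend only on the measured equivalence relation $R$ induced on a complete transversal $T$.
\item If almost all leaves are simply connected and $\nu(T)<\infty$, then $m_1(F)=\operatorname{Cost}(R)-\nu(T)$.
\end{enumerate}
\end{maincor}

For Betti numbers, homotopy invariance is due to Heitsch and Lazarov \cite{HL}, and invariance under orbit equivalence to Gaboriau \cite{Ga2}. The cost was introduced by Levitt \cite{Le} and developed in \cite{Ga1}.

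If $R$ is amenable, there are Betti numbers $\beta_i(\K)$ over every prime field $\K$, with $\beta_i(\Q)=\beta_i$ (Section~\ref{amen}). They give a complete answer.

\begin{mainthm}\label{C}
Suppose that $p\geq7$, that $R$ is amenable and ergodic, and that almost every leaf is simply connected and noncompact. A vector $(c_0,\dots,c_p)$ is a limit of vectors $(c_i(f))$ with $f$ nice if and only if
$$\sum_{i=0}^k(-1)^{k-i}c_i\geq\sum_{i=0}^k(-1)^{k-i}\beta_i(\K)$$
for all $k$ and $\K$, with equality for $k=p$. In particular
$$\inf_f c_k(f)=\beta_k+q_k+q_{k-1},\qquad q_k=\sup_\K\sum_{i=0}^k(-1)^{k-i}(\beta_i(\K)-\beta_i),$$
and a single sequence of functions approaches all these infima.
\end{mainthm}

No formula of this kind holds in general. Let the free group $\Gamma=\langle a,b\rangle$ act smoothly and freely on a closed manifold $T$, preserving a probability measure $\nu$. Put
$$w(T)=\inf_{\nu(E)=1/2}\nu\{x: E\text{ contains exactly one or two of }x,ax,bx\}.$$
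This number is positive if the action has a spectral gap.

\begin{mainthm}\label{D}
For every $p\geq8$ there is a closed $p$-manifold $B$ with $\pi_1B=\Gamma$ with the following property. For every $T$ as above, the foliation $F_T$ of $\widetilde B\times_\Gamma T$ satisfies
$$\beta_3-\beta_2+\beta_1-\beta_0=1,\qquad m_3(F_T)\geq1+\tfrac13w(T).$$
There are isometric actions on $SU(2)$ and on $SU(2)\times S^1$ for which $m_3>1$ and $m_3=1$ respectively.
\end{mainthm}

All the leaves of these two Riemannian foliations are isometric to $\widetilde B$. So $m_k$ is not determined by the leaves.

\medskip
Let us indicate the origin of the methods. The moves in the proof of Theorem~\ref{A} are those of Whitehead, Smale and Wall \cite{Coh,Mi,Wa}. We perform them on infinitely many handles at once, for functions that are only measurable in the transverse direction, and then return to nice functions. An algebraic relative of $h_k$ is the measured embedding dimension of Li, L\"oh, Moraschini, Sauer and Uschold \cite{LL}. Betti numbers over finite fields for amenable groups were studied by Elek \cite{El}.

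The closest precedents of Theorem~\ref{D} known to us are in dimension three. They are Lackenby's bound on the Heegaard genus by the Cheeger constant \cite{La}, and its relation to the cost found by Ab\'ert and Nikolov \cite{AN}. Our proof uses a linear version of Stallings folds \cite{St}, and submodularity for sheaves on graphs as in \cite{Fr}.

We do not treat leaves of dimension at most $6$. Outside the setting of Theorem~\ref{C}, we do not know whether one sequence of functions can approach all the $m_k$ at once.

\medskip
Section 1 compares nice functions with measurable ones. Section 2 gives a normal form for models. Section 3 develops the handle calculus and proves Theorem~\ref{A} and Corollary~\ref{B}. Sections 4 and 5 contain the proofs of Theorems~\ref{C} and~\ref{D}.

\section{Measurable Morse functions}

An \emph{index set} is a standard Borel space $S$ with a Borel map to $M$, such that the preimage of each leaf is countable. Counting multiplicities, $\nu$ gives it a measure $\nu(S)$, which is preserved by Borel bijections respecting the leaves. We ignore null sets of leaves. Whenever a map, a homotopy or an isotopy is chosen for each $s\in S$, the choice is made measurably, by the Jankov--von Neumann theorem.

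Fix a metric on $F$ and finitely many foliation charts $\overline B_3\times T_j$, $1\le j\le J$, where $B_r\subset\R^p$ is the open ball of radius $r$. We take each chart relatively compact in a larger one, and such that the sets $B_1\times T_j$ cover $M$. Fix a smooth $\phi:\overline B_3\to[0,1]$ which equals $1$ on $B_1$ and is positive exactly on $B_2$.

A critical point is of birth-death type if its Hessian has a one-dimensional kernel on which the third derivative is nonzero. The $3$-jets which are regular, Morse or of birth-death type form an open set. We call them \emph{good}.

\begin{dfn}
Let $f:M\to\R$ be a Borel function which is smooth along the leaves, and is bounded together with each of its leafwise derivatives.
\begin{enumerate}
\item $f$ is \emph{tame} if its leafwise $3$-jets stay in a compact set of good jets and it is Morse on almost every leaf.
\item $f$ is \emph{uniform} if its leafwise $2$-jets stay in a compact set of regular or Morse jets.
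\end{enumerate}
\end{dfn}

Nice functions and uniform functions are tame. The restrictions of a tame function to the plaques have compact closure in $C^\infty(\overline B_3)$. This has two consequences. First, the number of critical points in a plaque is bounded, with the same bound for all sufficiently close functions. Second, if for each element of this closure we can make a choice satisfying an open condition, then finitely many choices suffice, and the condition holds with a uniform margin. We refer to this as choosing \emph{by compactness}.

For tame functions, write $f_n\to f$ if the restrictions to plaques converge in $C^\infty$ in $\nu$-measure, and the numbers of critical points in plaques are uniformly integrable. Count the critical points with a partition of unity. Since $f$ is Morse almost everywhere, we see that $f_n\to f$ implies $c_i(f_n)\to c_i(f)$. We also see that, given the first condition, the second is equivalent to $\sum_i c_i(f_n)\to\sum_i c_i(f)$. So this convergence is metrizable.

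\begin{prop}\label{smooth}
Every tame function is a limit of uniform functions and a limit of nice functions.
\end{prop}

\begin{proof}
By Sard's theorem, if $u\in C^\infty(\overline B_3)$, then $u+\phi\ell$ is Morse on $B_2$ for almost every affine function $\ell$. Outside $B_2$ it has the same jets as $u$.

Let $g$ be tame. For $j=1,\dots,J$, add $\phi\ell$ on each plaque of the $j$th chart. Choose $\ell$ by compactness, so that the result is uniformly Morse on $\overline B_1\times T_j$, and so small that the margins obtained earlier survive. This gives uniform functions tending to $g$.

Let $\mathcal A$ be the set of tame functions that are limits of nice ones. It is nonempty and closed.

\smallskip
\emph{Claim. If $g\in\mathcal A$, and $g'$ is tame and equals $g$ outside $B_2\times T_j$, then $g'\in\mathcal A$.}

For almost every $y\in T_j$, the restrictions $u_0,u_1$ of $g,g'$ to the plaque of $y$ are Morse. Join them by a generic path $u_t$, constant near $\partial B_3$ \cite{Ce}. All its jets are good, and it fails to be Morse at only finitely many times, where a transverse birth or death occurs. The same holds for $v+u_t-u_0$ when $v$ is close to $u_0$, with a common bound on the number of critical points.

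Let $f_n\to g$ be nice. Pass to a subsequence converging on almost every plaque, and let $\epsilon>0$. By the theorems of Lusin and Egorov, all of $T_j$ except a set of measure $\epsilon$ is covered by finitely many disjoint compact sets $C_\alpha$ with the following properties. On $C_\alpha$, the functions $g,g'$ are as close as we wish to the ends of one such path $u^\alpha_t$, and $f_n\to g$ uniformly.

Fix a large $n$. As $f_n$ is smooth, it remains close to $u_0^\alpha$ over a neighbourhood $U_\alpha$ of $C_\alpha$. We take the $U_\alpha$ disjoint. Choose $\theta_\alpha\in C_c^\infty(U_\alpha,[0,1])$ equal to $1$ on $C_\alpha$, and put
$$f'(x,y)=f_n(x,y)+\sum_\alpha\big(u^\alpha_{\theta_\alpha(y)}(x)-u^\alpha_0(x)\big).$$
This is a smooth function on $M$ whose jets are good. Replace $\theta_\alpha$ by $\theta_\alpha+s\theta_\alpha(1-\theta_\alpha)$. By Fubini's theorem, $f'$ is then nice for almost every $s\in[0,1]$.

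Over $C_\alpha$, $f'$ is close to $g'$. Over $U_\alpha\setminus C_\alpha$, the number of critical points has a bound independent of $U_\alpha$, and $\nu(U_\alpha\setminus C_\alpha)$ can be made arbitrarily small. On the remaining plaques, whose measure is at most $\epsilon$, we have $f'=f_n$ and uniform integrability applies. Letting $\epsilon\to0$ proves the claim.

\smallskip
Now let $g$ be tame and $g_0$ nice. Define $g_j$ by
$$g_j=(1-\phi)g_{j-1}+\phi g+\phi\ell$$
on the plaques of the $j$th chart, and by $g_j=g_{j-1}$ elsewhere. Choose a small $\ell$ by compactness, so that the jets are good with a uniform margin. Then perturb $\ell$ measurably within this margin, so that $g_j$ is Morse on $B_2$. Each $g_j$ is tame, so $g_J\in\mathcal A$ by the claim. Finally $g_J\to g$ when all the $\ell$ tend to $0$.
\end{proof}

From now on we may therefore work with uniform functions.

\section{A normal form for models}

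A \emph{measured complex} $Y$ is a CW complex whose $j$-cells form an index set $Y_j$ of finite measure. Each cell is attached to cells lying over the same leaf, and the attaching maps $Y_j\times S^{j-1}\to Y^{(j-1)}$ are Borel. Write
$$\chi_k(Y)=\sum_{i=0}^k(-1)^{k-i}\nu(Y_i).$$
A \emph{$k$-model} is a measured complex of dimension at most $k$, with a Borel map to $M$ which sends the part over $L$ to $L$ by a continuous $k$-connected map, for almost every leaf $L$. Thus $h_k(F)=\inf\chi_k(Y)$. The only $(-1)$-model is empty.

\begin{lem}\label{normal}
Let $K$ be a $(k-1)$-model and $Y$ a $k$-model. There are index sets $A,S$ and a $k$-model extending $K$ of the form
\begin{equation}\label{form}
\Big(K\vee\bigvee_AS^{k-1}\Big)\cup\bigcup_Se^k,
\end{equation}
in which the spheres are mapped to points of $M$, such that
$$\chi_k(Y)=\nu(S)-\nu(A)-\chi_{k-1}(K).$$
\end{lem}

\begin{proof}
For $k=0$ take $A=\emptyset$. Otherwise lift $K\to M$ up to homotopy to a cellular map $K\to Y$. This map is $(k-1)$-connected on each leaf. Its mapping cylinder $Z$ is a $k$-model containing $K$, and $\chi_k(Z)=\chi_k(Y)$.

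We use Whitehead's cell trading \cite[\S7]{Coh}. Suppose that the lowest cells of $Z\setminus K$ have dimension $j\le k-2$. Each such cell $e^j$ is homotopic into $K$ relative to its boundary. Attach a $(j+2)$-ball to $Z$ along half of its boundary, by this homotopy. This adds two cells $e^{j+1}$ and $e^{j+2}$. The union of $K$ with all the $e^j$ and $e^{j+1}$ retracts by deformation onto $K$, and we identify it with $K$ by the retraction. Every $j$-cell has now been replaced by a $(j+2)$-cell, and $\chi_k$ has not changed.

In the end only cells of dimensions $k-1$ and $k$ remain outside $K$. The former are homotopic into $K$ relative to their boundaries. Up to homotopy they are therefore spheres wedged to $K$ and mapped to points.
\end{proof}

Let $N$ be a measurable field of $\Z\pi_1(L)$-modules. Write $\langle A\rangle$ for the field of free modules on an index set $A$ of finite measure. The \emph{stable number of generators} of $N$ is
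$$g(N)=\inf\{\nu(S)-\nu(A): N\oplus\langle A\rangle\text{ is generated by a family indexed by }S\}.$$
Generation is meant algebraically, on almost every leaf. It follows from the definition that $g(N\oplus\langle A\rangle)=g(N)+\nu(A)$.

\begin{cor}\label{alg}
Let $k\geq3$ and let $K$ be a $(k-1)$-model. Put $N_k=H_k(\widetilde L,\widetilde K)$, where the tilde denotes universal covers. Then
$$h_k(F)=g(N_k)-\chi_{k-1}(K).$$
\end{cor}

\begin{proof}
By the Hurewicz theorem, $\pi_k(L,K\vee\bigvee_AS^{k-1})=N_k\oplus\langle A\rangle$. A complex \eqref{form} is a $k$-model exactly when its $k$-cells generate this module. Now apply Lemma~\ref{normal}.
\end{proof}

\section{Handles along the leaves}

\subsection{Simultaneous moves}

A uniform function $f$ has Morse charts of uniform size. It has a Borel gradient-like field $\xi$ with bounded leafwise derivatives, which is standard in these charts, and such that $\xi f$ is bounded below by a positive constant outside them. We call $(f,\xi)$ a uniform pair. Its trajectories have bounded length. We say that $f$ is \emph{ordered} if it has finitely many critical values, and points of larger index have larger values.

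\begin{lem}\label{order}
A uniform pair can be replaced by an ordered uniform pair with the same critical points and indices. Any Borel set of points of index $j$ can be put above, or below, the other points of index $j$.
\end{lem}

\begin{proof}
Adding small constants near the critical points makes the set of critical values finite. We then exchange adjacent critical levels as in \cite[\S4]{Mi}. The ascending and descending spheres in the intermediate level vary in a compact family, and each is close to boundedly many others. A Borel graph of bounded degree has a finite Borel colouring \cite{KST}, so the descending spheres can be moved in finitely many rounds of isotopies with disjoint supports. Choosing these by compactness, we keep a uniform distance between ascending and descending spheres. The function given by \cite[4.1, 4.2]{Mi} is then uniform. The same construction separates critical points on one level. Only finitely many exchanges are needed.
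\end{proof}

For an ordered pair, let $W_j$ be the union of the handles of index at most $j$, and $V_j=\partial W_j$. The handles give a measured complex $K$ whose $k$-skeleton is a $k$-model, with $\chi_k(K)=\mu_k(f)$. By Proposition~\ref{smooth},
\begin{equation}\label{lower}
m_k(F)\geq h_k(F).
\end{equation}

For the other moves we have no uniform bounds. Two observations take their place.

\emph{Discarding.} Suppose that each element of an index set of finite measure is assigned a compact subset of its leaf, with some smooth data on it. After removing a set of indices of arbitrarily small measure, the following hold. The compact sets have bounded diameter, every unit ball meets boundedly many of them, and the data vary in a compact family, on which any given open condition holds with a uniform margin. In particular, if the data are modifications of $(f,\xi)$ with disjoint supports, performing all the remaining ones gives a uniform pair.

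Suppose also that a later construction, fixed in advance, uses finitely many of these indices for each element $x$ of a second index set of finite measure. We then discard $x$ if it uses a discarded index. By dominated convergence this loss is arbitrarily small too.

\emph{General position.} After discarding, a measurable family of maps of compact manifolds into the leaves, or into a level, has an intersection graph of bounded degree. Colour this graph and perturb the maps one colour at a time. This puts them in general position with respect to themselves, to each other and to the handles. When their images are disjoint, they have disjoint compact neighbourhoods, by local finiteness.

Below, chains are cellular chains of the universal covers of the leaves.

\begin{lem}\label{moves}
For an ordered uniform pair, each of the following moves can be performed for all indices outside a set of arbitrarily small measure.
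\begin{enumerate}
\item Create a cancelling pair of handles of indices $(j,j+1)$ for each element of an index set of finite measure.
\item Let $2\le j\le p-2$, let $X$ be a Borel set of $j$-handles, and for $x\in X$ let $z_x$ be a $j$-chain not involving $X$. Replace each basis element $x$ by $x+z_x$.
\item Let $X$ be a Borel set of $j$-handles and $y_x$, $x\in X$, distinct $(j+1)$-handles. Suppose that the attaching sphere of $y_x$ meets the belt sphere of $x$ transversally in one point, and meets no other belt sphere of $X$. Cancel $x$ with $y_x$.
\item If $3\le j\le p-4$, do the same assuming only that $\partial y_x-x$ does not involve $X$.
\end{enumerate}
\end{lem}

\begin{proof}
1. A birth is supported in a small ball \cite[8.2]{Mi}.

2. After discarding, the $z_x$ have bounded length and each handle occurs in boundedly many of them. So the move splits into finitely many rounds of slides of distinct handles over distinct handles. Put $X$ above the other $j$-handles. A slide is an isotopy of the intermediate level, supported near an arc from an attaching sphere to a belt sphere. The homotopy class of the arc prescribes the coefficient in $\pm\pi_1(L)$, see \cite[7.6]{Mi} and \cite{Ke}. By general position the arcs are disjoint and avoid the other spheres.

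3. Put $X$ above the other $j$-handles, and the $y_x$ below the other $(j+1)$-handles. The pair $(x,y_x)$ can be cancelled by changing $f$ in an arbitrarily small neighbourhood of the closed descending disc of $y_x$, cut off at the level of $x$ \cite{Lau}. These compact sets are disjoint.

4. We have $\pi_1(V_j\cap L)=\pi_1(L)$. The attaching and belt spheres have codimension at least $3$ in $V_j$. The unwanted intersection points of the attaching sphere of $y_x$ therefore come in finitely many pairs admitting Whitney discs. By general position, these discs are embedded and disjoint, and their interiors miss all the spheres. Perform the Whitney moves, see \cite[6.6]{Mi} and \cite{Ke}, and apply 3.
\end{proof}

\subsection{Realising a model}

\begin{prop}\label{real}
Let $p\geq7$ and $0\le k\le p-4$. Let $f$ be ordered and uniform, with complex $K$. Consider a $k$-model of the form \eqref{form} extending $K^{(k-1)}$. For every $\epsilon>0$ there is an ordered uniform $f'$ with
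$$|c_k(f')-\nu(S)|<\epsilon,\qquad|c_{k-1}(f')-c_{k-1}(f)-\nu(A)|<\epsilon,$$
and $c_i(f')=c_i(f)$ for $i\le k-2$ and for $i\geq k+3$.
\end{prop}

\begin{proof}
Create a pair of indices $(k-1,k)$ for each element of $A$. If some elements are discarded, collapse the corresponding spheres in \eqref{form}; the result is still a $k$-model. We are reduced to the case $A=\emptyset$. Call the present $k$-handles \emph{old}. We shall create a new $k$-handle for each $s\in S$, and then cancel the old ones. Each step is understood up to discarding.

\smallskip
\emph{The case $k\geq3$.} The cells of $S$ are represented by $k$-chains $z_s$ which generate $C_k/\partial C_{k+1}$. For each old handle $x$, fix a relation
$$x+\sum_sn_{xs}z_s=\partial w_x,$$
where the sum is finite and $n_{xs}\in\Z\pi_1(L)$. Create pairs $(e_s,e_s')$ of indices $(k,k+1)$, with $\partial e_s'=e_s$. Slide to replace $e_s$ by $\bar e_s=e_s+z_s$. Then
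$$\partial\Big(w_x+\sum_sn_{xs}e'_s\Big)=x+\sum_sn_{xs}\bar e_s.$$
For each old $x$, create a pair of indices $(k+1,k+2)$. Its $(k+1)$-handle $y_x$ has zero boundary. Slide $y_x$ so as to add to it the chain in parentheses. Now $\partial y_x-x$ involves no old handle, and Lemma~\ref{moves}(4) cancels $x$ with $y_x$.

\smallskip
\emph{The case $k\le2$.} Here general position suffices, because $2k+3\le p$. Since $W_j$ has a spine of dimension $j$, a map of a complex of dimension less than $p-j$ into $W_j$ can be pushed into $V_j$.

Each $s\in S$ gives a map $(D^k,S^{k-1})\to(W_k,W_{k-1})$. Deform these maps to disjoint embedded discs in $V_k$, with boundaries in $V_k\cap V_{k-1}$. Create a pair of indices $(k,k+1)$ at the centre of each disc. Expand the attaching sphere of the new $k$-handle along the disc, until it is the boundary of the disc. The core of this handle then represents the cell $s$. Let $W'$ be the union of $W_{k-1}$ and the new $k$-handles, and let $W_k$ and $V_k$ now include them.

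Let $x$ be old, and let $D_x\subset V_k$ be a parallel copy of its core. By $k$-connectedness, $D_x$ is homotopic in $L$, relative to its boundary, to a disc in $W'$. This uses only finitely many cells of $S$. Push that disc into $\partial W'$, away from the attaching regions of the old handles. Together with $D_x$ it forms a $k$-sphere $\sigma_x$ in $V_k$. This sphere is null-homotopic in $L$, meets the belt sphere of $x$ once, and meets no other old belt sphere.

By general position the $\sigma_x$ are embedded and disjoint, and avoid the attaching regions of the $(k+1)$-handles. So they lie in $V_{k+1}$. They are null-homotopic there, because $k+1<p-(k+1)$.

Create a pair of indices $(k+1,k+2)$ for each $x$. The attaching sphere of its $(k+1)$-handle $y_x$ is homotopic to $\sigma_x$ in $V_{k+1}$. As $2k+2\le p-1$, general position turns these homotopies into isotopies with disjoint traces in $V_{k+1}\times[0,1]$. Realise them by changing $\xi$ near the traces. Then $y_x$ is attached along $\sigma_x$, and Lemma~\ref{moves}(3) cancels it with $x$.

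\smallskip
In both cases, up to an arbitrarily small measure, the remaining $k$-handles are indexed by $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $k\le p-4$ and let $Y$ be a $k$-model. Lemma~\ref{normal} and Proposition~\ref{real} give uniform functions with $\mu_k$ arbitrarily close to $\chi_k(Y)$. By Proposition~\ref{smooth}, $m_k\le h_k$, and \eqref{lower} gives equality. The second formula follows from the identity
$$\mu_k(f)-\mu_{p-1-k}(-f)=(-1)^k\chi.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
Models can be composed with a measurable homotopy equivalence, and lifted through it cell by cell. So the $h_k$ are invariant. So is $\chi$, by \cite{Ga2}. This proves 1.

If the leaves are contractible, every measured complex maps to $M$. A $k$-model is then just a complex of dimension at most $k$ which is $(k-1)$-connected over each leaf. This notion depends only on $R$, as does $\chi$ \cite{Ga2}. This proves 2.

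If the leaves are simply connected, a $1$-model is a graph which is connected over each leaf. It is thus a graphing of the relation induced on its set of vertices. Statement 3 follows from the induction formula of \cite{Ga1}: the number $\operatorname{Cost}(R)-\nu(T)$ does not depend on the complete transversal $T$.
\end{proof}

\section{Amenable foliations}\label{amen}

Assume the hypotheses of Theorem~\ref{C}. By \cite{CFW}, $R$ is an increasing union of finite equivalence relations $R_n$. Assign each element of an index set to a point of $T$ in its leaf. Then $R_n$ divides all our index sets into finite \emph{blocks}, and the blocks themselves form an index set.

Let $f$ be ordered and uniform. Its boundary matrices $\partial_k$ have integer entries, and the sums of their absolute values along rows and columns are bounded. For a block $b$, let $\partial_k^b$ be the restriction of $\partial_k$ to those $k$-cells of $b$ whose boundary lies in $b$. The measure of the omitted cells tends to $0$. Define
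$$r_k(\K)=\lim_n\int\rk_\K\partial_k^b\,d\nu(b),\qquad\beta_k(\K)=c_k(f)-r_k(\K)-r_{k+1}(\K).$$
The limit is increasing. Then
\begin{equation}\label{excess}
\mu_k(f)=\sum_{i=0}^k(-1)^{k-i}\beta_i(\K)+r_{k+1}(\K).
\end{equation}
The number $r_k(\Q)$ is the von Neumann rank of $\partial_k$, so $\beta_k(\Q)=\beta_k$ by \cite{HL,Ga2}. Put $N_k=C_k/\partial C_{k+1}$ and $e_k(f)=\inf_\K r_{k+1}(\K)$.

\begin{lem}\label{blocks}
\begin{enumerate}
\item The numbers $\beta_k(\K)$ depend neither on $f$ nor on the $R_n$.
\item The measure of the unit entries in the Smith normal forms of the $\partial^b_{k+1}$ tends to $e_k(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. We show that the stable number of generators of $N_k\otimes\K$, as a field of vector spaces, is $c_k(f)-r_{k+1}(\K)$. Choosing generators block by block gives one inequality.

Conversely, let $S$ generate $(N_k\oplus\langle A\rangle)\otimes\K$. Let $Q_b$ be the quotient of this space by all the $k$-cells and elements of $A$ outside $b$. Since $\partial_{k+1}$ is bounded,
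$$\int\dim Q_b\,d\nu(b)\geq c_k(f)+\nu(A)-r_{k+1}(\K)-o(1).$$
Each $k$-cell and each element of $A$ is a finite combination of elements of $S$. Outside a set of measure $o(1)$, these lie in its own block. So the integral is at most $\nu(S)+o(1)$, which gives the other inequality.

The complexes $C,C'$ of two functions are measurably chain homotopy equivalent. So are their truncations $N_k\to C_{k-1}\to\dots\to C_0$. The cone of the equivalence is contractible, hence
$$N_k\oplus C'_{k-1}\oplus C_{k-2}\oplus\cdots\;\cong\; N'_k\oplus C_{k-1}\oplus C'_{k-2}\oplus\cdots.$$
It follows that $\mu_k(f)-r_{k+1}(\K)$ is independent of all choices.

2. The number of unit entries is $\min_\K\rk_\K\partial_{k+1}^b$. Let $|b|$ be the number of cells in $b$, and view $\rho_n=\rk_\K\partial^b_{k+1}/|b|$ as a function on the set of cells. For $n'\geq n$, $\rho_{n'}$ is at least the average of $\rho_n$ over the $R_{n'}$-block. By ergodicity and the reverse martingale theorem,
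$$\liminf\rho_n\geq \frac{r_{k+1}(\K)}{\sum_ic_i(f)}\quad\text{almost everywhere}.$$
This handles any finite set of fields at once.

A nonzero minor of $\partial^b_{k+1}$ of maximal size is at most $C^{|b|}$ in absolute value. If the rank drops by $d$ modulo a prime $\ell$, this minor is divisible by $\ell^d$. So $d\le|b|\log C/\log\ell$, which handles all large primes. Fatou's lemma gives the lower limit, and the upper bound is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The inequalities are necessary by \eqref{excess}, Lemma~\ref{blocks}(1) and Proposition~\ref{smooth}. For the converse it suffices to find a uniform $f$ for which all the $e_k(f)$ are arbitrarily small. Indeed $\nu$ has no atoms, so births of indices $(k,k+1)$ then raise $\mu_k$ by any prescribed amount, and leave the other $\mu_j$ unchanged.

We first apply Proposition~\ref{real} three times, with $A=\emptyset$. For $k=0$, take for $S$ a complete transversal of small measure. This makes $c_0$ small. For $k=1$, hyperfiniteness allows us to join the $0$-handles of each leaf by a set of arcs of measure $c_0$. This makes $c_1$ small. Hence $e_0$ and $e_1$ are small.

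For $k=2$, hyperfiniteness gives a measurable spanning tree of $K^{(1)}$ \cite{Ga1}. The field $Z_1$ of $1$-cycles is free on the remaining edges, so $N_2\cong H_2(L)\oplus Z_1$. By Lemma~\ref{blocks}(2), $N_2$ is generated by a family of measure close to $c_2(f)-e_2(f)$. The same is therefore true of $H_2(L)=\pi_2(L)$. Let $S$ consist of these spheres, together with a disc bounding the fundamental cycle of each edge outside the tree. This is a $2$-model. Realising it lowers $\mu_2$ by nearly $e_2(f)$, so by \eqref{excess} it makes $e_2$ small.

Do the same for $-f$. This changes only the numbers of handles of index at least $p-4\geq3$, so $e_0,e_1,e_2$ are unaffected. The complex of $-f$ is the transpose of that of $f$. Hence $e_{p-1},e_{p-2},e_{p-3}$ are now small as well.

Finally let $3\le k\le p-4$, and fix a large $n$. On all blocks outside a set of small measure, $\partial^b_{k+1}$ is brought to Smith normal form by a bounded number of elementary operations. Realise them by Lemma~\ref{moves}(2), and cancel the unit entries by Lemma~\ref{moves}(4). By Lemma~\ref{blocks}(2), this lowers $\mu_k$ by nearly $e_k(f)$. It changes no other $\mu_j$.
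\end{proof}

\section{A spectral obstruction}

Let $P$ be the complex obtained from $S^1\vee S^1\vee S^3$ by attaching a $4$-cell along $1+a^{-1}+b^{-1}\in\Z\Gamma=\pi_3$. Let $B$ be the boundary of a smooth regular neighbourhood of $P$ in $\R^{p+1}$, where $p\geq 8$. The map $B\to P$ is $4$-connected.

The leaves of $F_T$ correspond to the orbits of $\Gamma$ in $T$. The Cayley trees of the orbits form a $2$-model, with $\chi_2=-1$. By Theorem~\ref{A} and Corollary~\ref{alg},
\begin{equation}\label{m3}
m_3(F_T)=1+g(N),
\end{equation}
where $N=H_3(L)$ has one generator $[x]$ for each point $x$ of the orbit, and the relations
$$[x]+[ax]+[bx]=0.$$

Fix an index set $A$ of finite measure, lying over $T$, and put $\cN=(N\oplus\langle A\rangle)\otimes\Q$. Consider the trivalent tree whose vertices are the points $x$ of the orbit and the relations $r_x$, where $r_x$ is joined to $x$, $ax$ and $bx$.

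\begin{dfn}
A \emph{configuration} $V$ assigns measurably to each vertex $v$ a subspace $V_v\subset\cN$, with integrable dimension. For an edge $e=vv'$ put $V_e=V_v\cap V_{v'}$, and set
$$\delta(V)=\int\dim V_v\,d\nu(v)-\int\dim V_e\,d\nu(e).$$
We say that $V$ \emph{generates} if the $V_v$ span $\cN$.
\end{dfn}

Sums and intersections of configurations are taken vertex by vertex. Since $(V+W)_e\supset V_e+W_e$ and $(V\cap W)_e=V_e\cap W_e$,
\begin{equation}\label{sub}
\delta(V+W)+\delta(V\cap W)\le\delta(V)+\delta(W).
\end{equation}
Define a configuration $D$ by $D_x=\Q[x]$ and $D_{r_x}=\operatorname{span}([x],[ax],[bx])$. Let $C$ be obtained from $D$ by adding to $D_x$ the elements of $A$ lying over $x$. Then $\cN$ is the amalgam of the spaces $C_v$ along the lines $C_e$. We have
$$\delta(D)=1+2-3=0,\qquad\delta(C)=\nu(A).$$

A \emph{fold} is the following operation. Take a Borel set of pairwise nonadjacent vertices $v$, each with a chosen neighbour $v'$, and replace $V_v$ by $V_v+V_{v'}$. The dimensions at $v$ and at $vv'$ increase by the same amount, and no edge space decreases. So a fold does not increase $\delta$. There are six types of oriented edges. If $V$ generates and we fold along these types in cyclic order, each $V_v$ increases to $\cN$.

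\begin{lem}\label{gen}
If $V$ generates, then $\delta(V)\geq\nu(A)$.
\end{lem}

\begin{proof}
After many folds, adding $C$ to $V$ increases $\delta$ by an arbitrarily small amount. So we may assume that $V\supset C$.

For an edge $e=vv'$, let $\cN_{vv'}$ be the span of the $C_u$ with $u$ on the side of $v'$, modulo $C_e$. Filter it by the distance from $v$ to $u$. As $\cN$ is an amalgam over a tree,
$$\cN/C_v=\bigoplus_{v'\sim v}\cN_{vv'},\qquad\cN/C_e=\cN_{vv'}\oplus\cN_{v'v}.$$
The projection $\cN/C_e\to\cN/C_v$ is the identity on $\cN_{vv'}$ and lowers the filtration on $\cN_{v'v}$. On the associated graded spaces it is therefore the projection onto $\gr\cN_{vv'}$. It sends $\gr(V_e/C_e)$ into $\gr(V_v/C_v)$.

Put $n_{vv'}=\dim\big(\gr(V_v/C_v)\cap\gr\cN_{vv'}\big)$. We obtain
$$\dim V_e/C_e\le n_{vv'}+n_{v'v},\qquad\sum_{v'\sim v}n_{vv'}\le\dim V_v/C_v.$$
Integrating and using the invariance of $\nu$ gives $\delta(V)\geq\delta(C)$.
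\end{proof}

\begin{prop}\label{gap}
One has $g(N)\geq\frac13w(T)$.
\end{prop}

\begin{proof}
Let $S$ generate $N\oplus\langle A\rangle$. Place each generator at a vertex of type $r_x$. This gives a generating configuration with $\delta\le\nu(S)$, which is zero at the vertices of type $x$.

Put $E=\{x:[x]\in V_x\}$. Under folding, $\nu(E)$ increases from $0$ towards $1$. A fold may be restricted to any Borel set of vertices, and $\nu$ has no atoms. So we reach a generating configuration $V$ with $\delta(V)\le\nu(S)$ and $\nu(E)=1/2$. Put $U=V\cap D$. By \eqref{sub}, and Lemma~\ref{gen} applied to $V+D$,
$$\delta(U)\le\delta(V)+\delta(D)-\delta(V+D)\le\nu(S)-\nu(A).$$

For a relation $r$, let $n(r)$ be the number of its three neighbours that lie in $E$. Then
$$\delta(U)=\int\Big(\dim U_r-\sum_{e\ni r}\dim U_e+\frac{n(r)}3\Big)d\nu(r).$$
The three lines $D_e$ in the plane $D_r$ are distinct. If $\dim U_r\le1$, the integrand is therefore at least $n(r)/3$. If $\dim U_r=2$, it equals $2-2n(r)/3$. It is thus nonnegative, and at least $1/3$ when $n(r)$ is $1$ or $2$. Hence $\delta(U)\geq w(T)/3$.
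\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The inequality follows from \eqref{m3} and Proposition~\ref{gap}. Choose $a,b\in SU(2)$ with algebraic entries which generate a free group. The action by translation on $SU(2)$ has a spectral gap \cite{BG}, so $m_3>1$ for this action.

On $SU(2)\times\R/\Z$, let $a$ also rotate the circle by an irrational angle $\theta$, and let $b$ fix it. The relation $[ax]=-[x]-[bx]$ expresses each generator of angle $t$ by generators of angle $t-\theta$. So $N$ is generated by the points whose angle lies in any given open interval. Thus $g(N)=0$ and $m_3=1$.

For every $T$, the $\beta_i$ are the $L^2$-Betti numbers of $\widetilde B$. We have $\beta_0=\beta_2=0$ and $\beta_1=1$. The Connes--Fack inequality for the last action gives $\beta_3=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} M. Ab\'ert and N. Nikolov. Rank gradient, cost of groups and the rank versus Heegaard genus problem. \emph{J. Eur. Math. Soc.} 14, 2012.
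\bibitem{BG} J. Bourgain and A. Gamburd. On the spectral gap for finitely-generated subgroups of $SU(2)$. \emph{Invent. Math.} 171, 2008.
\bibitem{Ce} J. Cerf. La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie. \emph{Publ. Math. IH\'ES} 39, 1970.
\bibitem{Coh} M. M. Cohen. \emph{A course in simple-homotopy theory}. Springer, 1973.
\bibitem{Co} A. Connes. Sur la th\'eorie non commutative de l'int\'egration. Lecture Notes in Math. 725, Springer, 1979.
\bibitem{CF} A. Connes and T. Fack. Morse inequalities for foliations. In \emph{$C^*$-algebras and elliptic theory}, Birkh\"auser, 2006.
\bibitem{CFW} A. Connes, J. Feldman and B. Weiss. An amenable equivalence relation is generated by a single transformation. \emph{Ergodic Theory Dynam. Systems} 1, 1981.
\bibitem{El} G. Elek. Amenable groups, topological entropy and Betti numbers. \emph{Israel J. Math.} 132, 2002.
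\bibitem{EM} Y. Eliashberg and N. Mishachev. Wrinkling of smooth mappings II. \emph{Topology} 39, 2000.
\bibitem{Fr} J. Friedman. Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture. \emph{Mem. Amer. Math. Soc.} 233, 2015.
\bibitem{Ga1} D. Gaboriau. Co\^ut des relations d'\'equivalence et des groupes. \emph{Invent. Math.} 139, 2000.
\bibitem{Ga2} D. Gaboriau. Invariants $\ell^2$ de relations d'\'equivalence et de groupes. \emph{Publ. Math. IH\'ES} 95, 2002.
\bibitem{HL} J. Heitsch and C. Lazarov. Homotopy invariance of foliation Betti numbers. \emph{Invent. Math.} 104, 1991.
\bibitem{Ig} K. Igusa. $C^1$ local parametrized Morse theory. \emph{Topology Appl.} 36, 1990.
\bibitem{KST} A. Kechris, S. Solecki and S. Todorcevic. Borel chromatic numbers. \emph{Adv. Math.} 141, 1999.
\bibitem{Ke} M. Kervaire. Le th\'eor\`eme de Barden--Mazur--Stallings. \emph{Comment. Math. Helv.} 40, 1965.
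\bibitem{La} M. Lackenby. Heegaard splittings, the virtually Haken conjecture and property $(\tau)$. \emph{Invent. Math.} 164, 2006.
\bibitem{Lau} F. Laudenbach. A proof of Morse's theorem about the cancellation of critical points. \emph{C. R. Math. Acad. Sci. Paris} 351, 2013.
\bibitem{Le} G. Levitt. On the cost of generating an equivalence relation. \emph{Ergodic Theory Dynam. Systems} 15, 1995.
\bibitem{LL} K. Li, C. L\"oh, M. Moraschini, R. Sauer and M. Uschold. The cheap embedding principle: dynamical upper bounds for homology growth. Preprint, 2025.
\bibitem{Mi} J. Milnor. \emph{Lectures on the $h$-cobordism theorem}. Princeton University Press, 1965.
\bibitem{Mo} O. Mohsen. Witten deformation using Lie groupoids. arXiv:1903.11583.
\bibitem{Sm} S. Smale. On the structure of manifolds. \emph{Amer. J. Math.} 84, 1962.
\bibitem{St} J. Stallings. Topology of finite graphs. \emph{Invent. Math.} 71, 1983.
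\bibitem{Wa} C. T. C. Wall. Geometrical connectivity I. \emph{J. London Math. Soc.} (2) 3, 1971.
\end{thebibliography}
\end{document}
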